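\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\esc}[1]{\langle{#1}\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free endpoint estimates]{Dimension-free endpoint estimates for multilinear paraproducts and Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20, 42B15; Secondary 42B25, 47D07}
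\keywords{Multilinear Riesz transforms, paraproducts, weak type estimates, dimension-free estimates, Markov semigroups}

\begin{abstract}
We prove that the $m$-linear Riesz transform on $\R^n$ maps $L^1\times\dots\times L^1$ into $L^{1/m,\infty}$ with a constant independent of $n$. This is the multilinear counterpart of Stein's weak type problem. It follows from an endpoint theorem for paraproducts, which holds for every symmetric sub-Markovian semigroup, with no doubling condition and no kernel estimate. We also obtain dimension-free endpoint bounds for a class of Coifman--Meyer multipliers.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour on $L^1$ of the paraproducts
\begin{equation}\label{intro:para}
\Pi(f_1,\dots,f_m)=\int_0^\infty \psi(tL)f_1\prod_{j=2}^m\varphi_j(tL)f_j\;b(t)\frac{\dd t}{t},
\end{equation}
where $e^{-tL}$ is a symmetric sub-Markovian semigroup, $\psi(0)=0$ and $b$ is bounded, and of the $m$-linear Riesz transform on $\R^n$,
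\begin{equation}\label{intro:riesz}
\RR(f_1,\dots,f_m)(x)=c_d\,\mathrm{p.v.}\!\int_{\R^{d}}\frac{y}{|y|^{d+1}}\prod_{j=1}^mf_j(x-y_j)\,\dd y .
\end{equation}
Here $m\geq2$, $d=mn$, $y=(y_1,\dots,y_m)$ and $c_d=\Gamma(\frac{d+1}2)\pi^{-(d+1)/2}$. The Euclidean theory of such operators goes back to R.~Coifman and Y.~Meyer \cite{CM}. The estimate $L^1\times\dots\times L^1\to L^{1/m,\infty}$ is due to C.~Kenig and E.~M.~Stein \cite{KS} and to L.~Grafakos and R.~Torres \cite{GT}. The opposite endpoint, with inputs in spaces of BMO type, was studied by S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS}. These works rely on kernel estimates and on the doubling property, so their constants depend on $n$. Paraproducts attached to a semigroup were introduced by F.~Bernicot \cite{Be} and D.~Frey \cite{Fr} on doubling spaces under off-diagonal estimates. B.~Wr\'obel \cite{W} treated bilinear spectral multipliers under a product formula. We ask whether the $L^1$ endpoint needs any such structure.

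In the linear case this question is well known. Stein \cite{St2} showed that the $L^p$ norm of the vector Riesz transform is bounded independently of $n$ for $1<p<\infty$, and in \cite{St3} he asked about the weak type $(1,1)$. P.~Janakiraman \cite{J} obtained the bound $O(\log n)$ for each component. The problem was solved recently by Y.~Ouyang, D.~Spector and C.~Stockdale \cite{OSS}, who replaced the Calder\'on--Zygmund decomposition by an obstacle problem. Their method has been extended to many other linear operators, see for instance \cite{BHV,Ou}. We know of no multilinear result of this kind.\\

Our main application (Theorem \ref{thm:riesz}) is the inequality
\begin{equation}\label{intro:main}
\norm{\RR(f_1,\dots,f_m)}_{L^{1/m,\infty}(\R^n;\C^{d})}\leq C_m\prod_{j=1}^m\norm{f_j}_{L^1(\R^n)},
\end{equation}
with $C_m$ independent of $n$, together with a maximal version of it. The same argument proves the weak type $(1,\dots,1;1/m)$ of \eqref{intro:para} for an arbitrary symmetric sub-Markovian semigroup (Theorem \ref{thm:para}). In that result $\psi$ and $\varphi_j$ are holomorphic in a sector of half-angle larger than $\pi/2$, as is the case for the Poisson paraproduct. Both theorems are consequences of Theorem \ref{thm:main}.

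The proof in \cite{OSS} does not give \eqref{intro:main}. It writes $f=g+(-\Delta)^{1/2}u$ with $g$ bounded and $u$ supported in a small set, so that the Riesz transforms of $f$ and $g$ agree outside that set. If this is applied to $f_1\otimes\dots\otimes f_m$ on $\R^d$, it says nothing about the diagonal, which is a null set. If it is applied to each $f_j$, the cancellation is lost, because $\RR$ involves $(-\Delta_1-\dots-\Delta_m)^{-1/2}$.

We keep from \cite{OSS} the idea of an exceptional set outside which a bounded function can be substituted for $f$, but we let that function depend on a spectral parameter. Theorem \ref{thm:decomp} gives one exceptional set which serves, up to a vanishing error, for all the resolvents $(z+L)^{-1}f$ with $\re z>0$. The construction is the filling scheme of Chacon and Ornstein \cite{CO}, see also Rost \cite{Ro}. The resulting losses are only logarithmic as $z$ approaches the imaginary axis. This is what we need, since the symbol of $\RR$ is a superposition of products of resolvents whose parameters come arbitrarily close to that axis in angle.\\

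Section \ref{prem} fixes the setting. Section \ref{families} contains the decomposition, and Section \ref{local} the estimates for the localisation operators. The paraproduct theorem is proved in Section \ref{paraproducts}. It is applied to Riesz transforms in Section \ref{riesz} and to Coifman--Meyer multipliers in Section \ref{multipliers}, where we also record what the method leaves open.

\section{Preliminaries}\label{prem}

Throughout, $(X,\mu)$ is a $\sigma$-finite standard Borel measure space and $L$ is a non-negative self-adjoint operator on $L^2(X)$. We assume that $T_t=e^{-tL}$ is sub-Markovian, that is, $0\leq f\leq1$ implies $0\leq T_tf\leq 1$. Thus $T_t$ is a positive contraction on every $L^p$. By \emph{the Euclidean case} we mean $X=\R^n$ and $L=-\Delta$.

The integer $m\geq2$ is fixed. Constants implied by $\lesssim$ may depend on $m$ and on parameters shown as subscripts, but never on $X$, $L$ or $n$. Functions may take values in $\C^k$ with the Euclidean norm, and operators then act on each component. By the Marcinkiewicz--Zygmund theorem this does not change their $L^p$ norms for $1<p<\infty$. A positive operator $T$ satisfies $|Tu|\leq T|u|$. For a family $F=(F_r)_{r>0}$ of functions on $X$ we write
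\[
\norm{F}_{\LL^p}=\Big(\int_0^\infty\norm{F_r}_p^p\frac{\dd r}{r}\Big)^{1/p}.
\]

Let $\C_+=\{\re z>0\}$. For $z,\omega\in\C_+$ put
\[
P(z)=z(z+L)^{-1},\qquad \kappa(\omega)=\log\Big(e+|\omega|+\frac1{\re\omega}\Big).
\]
For $\omega\in\C_+^m$ we let $\kappa(\omega)=\max_j\kappa(\omega_j)$. If $r>0$, then $P(r)$ is a positive contraction on every $L^p$. By Stein's theorem \cite[Ch.~III, Theorem 1]{St1}, for $1<p<\infty$ the semigroup extends to a holomorphic semigroup of contractions on $L^p$ in the sector $|\arg t|<\frac\pi2(1-|\frac2p-1|)$. Rotating the ray in $(z+L)^{-1}=\int_0^\infty e^{-zt}T_t\,\dd t$, we obtain
\begin{equation}\label{eq:analytic}
\sup_{z\in\C_+}\norm{P(z)}_{L^p\to L^p}\lesssim_p1,\qquad 1<p<\infty .
\end{equation}

Next we recall some facts about Dirichlet forms, see \cite[\S1.4]{FOT}. There is a symmetric positive measure $p_t$ on $X\times X$, with marginals at most $\mu$, such that
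\begin{equation}\label{eq:Dt}
D_t(u):=\esc{u-T_tu,u}=\frac12\iint|u(x)-u(y)|^2\,\dd p_t+\int|u|^2(1-T_t1)\,\dd\mu .
\end{equation}
By the spectral theorem, with an absolute constant $c$,
\begin{equation}\label{eq:forms}
\|L^{1/8}u\|_2^2=c\int_0^\infty D_t(u)\frac{\dd t}{t^{5/4}},\qquad
\|L^{1/2}u\|_2^2=\sup_{t>0}\frac{D_t(u)}{t}.
\end{equation}
If $u$ is scalar, \eqref{eq:Dt} gives $D_t(uv)^{1/2}\leq\norm{u}_\infty D_t(v)^{1/2}+\norm{v}_\infty D_t(u)^{1/2}$. Hence
\begin{equation}\label{eq:leibniz}
\norm{L^s(uv)}_2\leq\norm{u}_\infty\norm{L^sv}_2+\norm{v}_\infty\norm{L^su}_2,\qquad s\in\{\tfrac18,\tfrac12\}.
\end{equation}

Finally, in the Euclidean case $\nabla T_ta(x)=(2t)^{-1/2}\,\mathbb E[a(x+\sqrt{2t}\,G)G]$, where $G$ is a standard Gaussian vector. Bessel's inequality gives $|\nabla T_ta|\leq(2t)^{-1/2}\norm{a}_\infty$, and therefore
\begin{equation}\label{eq:gradient}
r^{1/2}\norm{\nabla(r+L)^{-1}a}_\infty\leq2\norm{a}_\infty,\qquad r>0.
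\end{equation}

\section{Admissible families and a decomposition of integrable functions}\label{families}

The good part of our decomposition varies with the scale. The following definition lists the properties of it that will be used. Set $\Phi(y)=\min(y,1/y)^{1/8}$ for $y>0$, and $\Phi(0)=0$.

\begin{defn}
A measurable family $a=(a_r)_{r>0}$ of functions in $L^2$ is \emph{$B$-admissible} if $|a_r|\leq1$ for all $r$ and $\norm{\Phi(L/r)a_r}_{\LL^2}^2\leq B$.
\end{defn}

By the spectral theorem, a constant family $a_r=f$ with $|f|\leq1$ is $C\norm{f}_2^2$-admissible. The other example that we need is obtained by a $TT^*$ argument of Kolmogorov--Seliverstov type.

\begin{lem}\label{lem:step}
Let $R_k\in(0,\infty]$, and let $\nu_k$ be scalar or vector valued functions with $\sum_k|\nu_k|\leq1$ and $\sum_k\norm{\nu_k}_1\leq A$. Then $a_r=\sum_{k:\,r\leq R_k}\nu_k$ is $32A$-admissible.
\end{lem}

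\begin{proof}
By Fatou's lemma we may suppose that the sum is finite. Let $\Psi(y)=(1+y^{1/4})^{-1}$ and $\chi(y)=-y\Psi'(y)$, so that $\Phi^2\leq16\chi$. By subordination, $\Psi(L/R)$ is a positive contraction on every $L^p$. The integral $\int_0^R\chi(\lambda/r)\frac{\dd r}r$ equals $\Psi(\lambda/R)$ for $\lambda>0$ and vanishes for $\lambda=0$. So if $E_0$ is the projection onto $\ker L$, then
\begin{align*}
\int_0^\infty\esc{\chi(L/r)a_r,a_r}\frac{\dd r}r
&=\sum_{k,l}\Big\langle\Psi\Big(\frac{L}{\min(R_k,R_l)}\Big)\nu_k,\nu_l\Big\rangle-\Big\|E_0\sum_k\nu_k\Big\|_2^2\\
&\leq2\sum_l\Big\langle\Psi(L/R_l)\sum_{k:\,R_k\geq R_l}|\nu_k|,\,|\nu_l|\Big\rangle\leq2A.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:decomp}
Let $A>0$ and $f\in L^1\cap L^\infty$. Assume either that $f\geq0$ and $\norm{f}_1\leq A$, or that $|f|\leq1$ and $\norm{f}_2^2\leq A$. For each $h>0$ there are a set $\Omega_h$ with $\mu(\Omega_h)\leq A$ and functions $N^h(r)$, $r>0$, and $f^h(z)$, $z\in\C_+$, with the following properties.
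\begin{enumerate}
\item[(a)] All these functions are bounded by $1$ and have $L^2$ norm at most $A^{1/2}$.
\item[(b)] The family $N^h(r)$ is $CA$-admissible. For every $\omega\in\C_+$, the family $f^h(r\omega)$ is $C\kappa(\omega)A$-admissible and
\begin{equation}\label{eq:close}
\|f^h(r\omega)-N^h(r)\|_{\LL^1}\lesssim\kappa(\omega)A.
\end{equation}
\item[(c)] For fixed $z\in\C_+$ and $2\leq q<\infty$,
\[
\lim_{h\to0}\|P(z)(f-f^h(z))\|_{L^q(X\setminus\Omega_h)}=0.
\]
In the Euclidean case also $\lim_{h\to0}\|\nabla(z+L)^{-1}(f-f^h(z))\|_{L^2(X\setminus\Omega_h)}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Under the second assumption take $\Omega_h=\emptyset$ and $N^h(r)=f^h(z)=f$. So let $f\geq0$ and $\norm{f}_1\leq A$. Put $S=(1+hL)^{-1}$ and $u_0=f$, and define recursively
\[
\nu_k=\min\Big(u_k,\,1-\sum_{l<k}\nu_l\Big),\qquad\beta_k=u_k-\nu_k,\qquad u_{k+1}=S\beta_k .
\]
All these functions are non-negative and bounded by $\norm f_\infty$, and $\sum_k\nu_k\leq1$. Since $\norm{u_{k+1}}_1\leq\norm{u_k}_1-\norm{\nu_k}_1$, we have $\sum_k\norm{\nu_k}_1\leq A$. The set $\Omega_h=\{\sum_k\nu_k=1\}$ therefore has measure at most $A$, and every $\beta_k$ vanishes outside it.

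Let $\mathcal D_h=\{z\in\C_+:2h|z|^2\leq\re z\}$. If $z\in\mathcal D_h$, then $\zeta=1-hz$ satisfies
\begin{equation}\label{eq:zeta}
\tfrac12\leq|\zeta|\leq e^{-h\re z/2}.
\end{equation}
Define
\[
N^h(r)=\sum_{k:\,khr\leq1}\nu_k,\qquad
f^h(z)=\begin{cases}\sum_k\zeta^k\nu_k,&z\in\mathcal D_h,\\ N^h(|z|),&z\notin\mathcal D_h.\end{cases}
\]
Then (a) is clear, and $N^h$ is $32A$-admissible by Lemma \ref{lem:step}.

To prove \eqref{eq:close}, write $f^h(r\omega)-N^h(r)=\sum_{k\geq1}c_k(r)\nu_k$ and let $y=khr$. Whether or not $r\omega\in\mathcal D_h$, the inequalities \eqref{eq:zeta} and $|\zeta^k-1|\leq k|\zeta-1|$ give
\[
|c_k(r)|\leq\min(2,y|\omega|)\quad(y\leq1),\qquad|c_k(r)|\leq2e^{-y\re\omega/2}\quad(y>1).
\]
Hence $\int_0^\infty|c_k(r)|\frac{\dd r}r\lesssim\kappa(\omega)$, and \eqref{eq:close} follows. The difference in \eqref{eq:close} is bounded by $2$, so the square of its $\LL^2$ norm is also $\lesssim\kappa(\omega)A$. As $\Phi\leq1$, this completes the proof of (b).

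For (c), take $h$ so small that $z\in\mathcal D_h$, and let $\beta=\sum_k\zeta^k\beta_k$. Summing the recursion gives
\[
\beta+f^h(z)=f+\zeta S\beta .
\]
Since $1-\zeta S=h(z+L)S$, it follows that
\begin{equation}\label{eq:identity}
Y:=(z+L)^{-1}(f-f^h(z))=hS\beta=\frac h\zeta\big(\beta+f^h(z)-f\big).
\end{equation}
Outside $\Omega_h$ we have $\beta=0$, and so $|Y|\leq2h|f^h(z)-f|$ there. This proves the first limit.

In the Euclidean case $Y\in H^2(\R^n)$ and $\norm{Y}_1\leq2A/\re z$. Thus $LY=f-f^h(z)-zY$ is bounded in $L^1$ uniformly in $h$. Let $\varepsilon=3h(1+\norm f_\infty)$, so that $|Y|<\varepsilon$ outside $\Omega_h$. If $U$ is the real or the imaginary part of $Y$, then
\[
\int_{X\setminus\Omega_h}|\nabla U|^2\leq\int_{\{|U|<\varepsilon\}}|\nabla U|^2=\int LU\cdot\max(-\varepsilon,\min(U,\varepsilon))\leq\varepsilon\norm{LY}_1 .
\]
The right-hand side tends to zero with $h$.
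\end{proof}

\section{Estimates for localisation operators}\label{local}

The operators $P(r\omega)$ serve as low-pass filters. As band-pass filters we use one of
\begin{align}
Q_r^\omega&=P(r\omega)-P(r),&&\omega\in\C_+,\tag{Q1}\\
Q_r^\omega&=r^{1/2}\nabla(r\omega+L)^{-1},&&\omega\in\C_+,\ |\omega|=1,\tag{Q2}
\end{align}
the second only in the Euclidean case. We call $Q^\omega$ \emph{normalised} if $\frac12\leq|\omega|\leq2$.

Every operator of type (Q1) is a short sum of normalised ones. Indeed, choose $c_0=1,c_1,\dots,c_J=\omega$ with $J\lesssim\kappa(\omega)$, where $c_0,\dots,c_{J-1}$ are consecutive powers of $2$ lying between $1$ and $|\omega|$, and $\frac12\leq|c_J|/c_{J-1}\leq2$. Then
\begin{equation}\label{eq:split}
P(r\omega)-P(r)=\sum_{l<J}Q_{rc_l}^{c_{l+1}/c_l}.
\end{equation}
Note that $|\log c_l|\leq\kappa(\omega)$ for $l<J$.

\begin{prop}\label{prop:Q}
Let $a$ be a scalar $B$-admissible family, let $Q^\omega$ be normalised, and put $F_r=Q_r^\omega a_r$. Then $F_r=(L/r)^{1/8}\widetilde F_r$, where
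\[
\|\widetilde F\|_{\LL^2}^2+\|(L/r)^{1/4}\widetilde F_r\|_{\LL^2}^2\lesssim B,
\]
and $\norm{F}_{\LL^p}^p\lesssim_pB$ for $2\leq p<\infty$.
\end{prop}

\begin{proof}
Let $M_r=(r+L)(r\omega+L)^{-1}=1+(\omega^{-1}-1)P(r\omega)$. By \eqref{eq:analytic}, $M_r$ is bounded on $L^p$ uniformly in $r$ and $\omega$. We have $F_r=M_rF_r^0$, where in the two cases
\[
F^0_r=(\omega-1)P(r)(1-P(r))a_r,\qquad F_r^0=r^{1/2}\nabla(r+L)^{-1}a_r .
\]
In both cases $|F_r^0|\leq6$, in the second by \eqref{eq:gradient}. Up to the constant $\omega-1$, or the $L^2$ isometry $\nabla L^{-1/2}$, we have $F_r^0=\sigma(L/r)a_r$ with $\sigma(y)=y(1+y)^{-2}$ or $\sigma(y)=y^{1/2}(1+y)^{-1}$. Since $(y^{-1/8}+1+y^{1/8})\sigma(y)\lesssim\Phi(y)$, the bounds for $\widetilde F$ follow, and $\|F^0\|_{\LL^2}^2\lesssim B$. Finally $\norm{F}_{\LL^p}^p\lesssim_p\|F^0\|_{\LL^p}^p\lesssim_p\|F^0\|_{\LL^2}^2$.
\end{proof}

The operator $P(r\omega)$ need not be uniformly bounded on $L^\infty$. The next result separates a bounded part from a summable error.

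\begin{prop}\label{prop:P}
In the notation of Theorem \ref{thm:decomp}, let $\omega\in\C_+$ and
\[
v_r=P(r)N^h(r),\qquad e_r=P(r\omega)f^h(r\omega)-v_r .
\]
Then $|v_r|\leq1$ and $\norm{(L/r)^sv_r}_{\LL^2}^2\lesssim A$ for $s\in\{\frac18,\frac12\}$. Moreover
\[
\norm{e}_{\LL^p}\lesssim_p\kappa(\omega)^2A^{1/p},\qquad2\leq p<\infty.
\]
\end{prop}

\begin{proof}
The claims about $v$ hold because $N^h$ is $CA$-admissible and $y^s(1+y)^{-1}\leq\Phi(y)$. Write
\[
e_r=P(r)\big(f^h(r\omega)-N^h(r)\big)+\big(P(r\omega)-P(r)\big)f^h(r\omega).
\]
The first term is bounded by $2$ and has $\LL^1$ norm $\lesssim\kappa(\omega)A$ by \eqref{eq:close}. Split the second by \eqref{eq:split}. After the substitution $\rho=rc_l$, the $l$-th piece is a normalised $Q_\rho$ applied to $f^h(\rho\omega/c_l)$. This family is $C\kappa(\omega)A$-admissible, because $\kappa(\omega/c_l)\lesssim\kappa(\omega)$. By Proposition \ref{prop:Q}, each of the $J\lesssim\kappa(\omega)$ pieces has $\LL^p$ norm $\lesssim_p(\kappa(\omega)A)^{1/p}$.
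\end{proof}

Other localisation operators are reduced to resolvents by Cauchy's formula. For $\frac\pi2<\gamma<\pi$ let $\Sigma_\gamma=\{\lambda\neq0:|\arg\lambda|<\gamma\}$. For $\delta>0$ let $\mathcal A_{\gamma,\delta}$ be the space of holomorphic functions $\varphi$ on $\Sigma_\gamma$, with a limit $\varphi(0)$ at the origin, such that
\[
\norm{\varphi}_{\gamma,\delta}:=|\varphi(0)|+\sup_{\lambda\in\Sigma_\gamma}\Big|\varphi(\lambda)-\frac{\varphi(0)}{1+\lambda}\Big|\max(|\lambda|,|\lambda|^{-1})^\delta<\infty.
\]

\begin{lem}\label{lem:cauchy}
For $\varphi\in\mathcal A_{\gamma,\delta}$ there is a complex measure $\rho$ on $\C_+$, of total mass $\varphi(0)$, such that
\[
\varphi(\lambda)=\int\frac{w}{w+\lambda}\,\dd\rho(w)\quad(\lambda\geq0),\qquad
\int\kappa(w)^M\dd|\rho|(w)\lesssim_{\gamma,\delta,M}\norm{\varphi}_{\gamma,\delta}\quad(M\geq0).
\]
\end{lem}

\begin{proof}
Let $\varphi_0(\lambda)=\varphi(\lambda)-\varphi(0)(1+\lambda)^{-1}$ and $\gamma'=\frac12(\gamma+\frac\pi2)$. Apply Cauchy's formula to $\varphi_0$ on $\partial\Sigma_{\gamma'}$ and replace the variable of integration by its negative. This gives the identity for $\lambda>0$, with
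\begin{equation}\label{eq:rho}
\dd\rho=\varphi(0)\,\delta_1+\varphi_0(-w)\frac{\dd w}{2\pi\ii w},
\end{equation}
where $\delta_1$ is the unit mass at $1$ and the second term lives on the two suitably oriented rays $|\arg w|=\pi-\gamma'<\frac\pi2$. The moment bound is immediate. Letting $\lambda\to0$ gives the case $\lambda=0$, and with it the total mass.
\end{proof}

\section{Boundedness of multilinear paraproducts}\label{paraproducts}

From now on we write $\vec f=(f_1,\dots,f_m)$, and the exponents satisfy
\begin{equation}\label{eq:exponents}
1\leq p_1,\dots,p_m\leq2,\qquad\frac1p=\frac1{p_1}+\dots+\frac1{p_m}.
\end{equation}
Since $L^{p,\infty}$ is not normable in this range, we cannot estimate paraproducts one at a time and then integrate. The superposition is therefore built into the definition.

\begin{defn}
Let $(\Theta,\vartheta)$ be a $\sigma$-finite measure space. Let $\omega=(\omega_1,\dots,\omega_m)\colon\Theta\to\C_+^m$ and $b\colon(0,\infty)\times\Theta\to\C$ be measurable, with $|b|\leq1$. Fix one of the types {\rm(Q1)} and {\rm(Q2)}, and put
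\[
\pi_r^\omega(\vec f)=Q_r^{\omega_1}f_1\prod_{j=2}^mP(r\omega_j)f_j .
\]
The \emph{maximal resolvent paraproduct} with these data is
\[
\Pi_*(\vec f)=\int_\Theta\ \sup_{0<r_1<r_2<\infty}\Big|\int_{r_1}^{r_2}b(r,\theta)\,\pi_r^{\omega(\theta)}(\vec f)\frac{\dd r}r\Big|\,\dd\vartheta(\theta).
\]
\end{defn}

\begin{thm}\label{thm:main}
Suppose that $K=\int_\Theta\kappa(\omega)^{2m+1}\dd\vartheta<\infty$. Then for all exponents as in \eqref{eq:exponents} and all $f_j\in L^1\cap L^\infty$,
\[
\|\Pi_*(\vec f)\|_{L^{p,\infty}}\leq C_mK\prod_{j=1}^m\norm{f_j}_{p_j},
\]
where $C_m$ depends only on $m$.
\end{thm}

We first deduce the endpoint theorem for \eqref{intro:para}.

\begin{thm}\label{thm:para}
Let $\psi,\varphi_2,\dots,\varphi_m\in\mathcal A_{\gamma,\delta}$ have norm at most $1$, let $\psi(0)=0$, and let $b$ be measurable with $|b|\leq1$. For every symmetric sub-Markovian semigroup $e^{-tL}$, all exponents as in \eqref{eq:exponents} and all $f_j\in L^1\cap L^\infty$,
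\[
\bigg\|\sup_{0<t_1<t_2<\infty}\Big|\int_{t_1}^{t_2}\psi(tL)f_1\prod_{j=2}^m\varphi_j(tL)f_j\;b(t)\frac{\dd t}t\Big|\bigg\|_{L^{p,\infty}}\leq C_{m,\gamma,\delta}\prod_{j=1}^m\norm{f_j}_{p_j}.
\]
In particular, for the Poisson paraproduct, given by $\psi(\lambda)=\sqrt\lambda\,e^{-\sqrt\lambda}$ and $\varphi_j(\lambda)=e^{-\sqrt\lambda}$, the estimate holds with a constant depending only on $m$.
\end{thm}

\begin{proof}
Let $\rho_1,\dots,\rho_m$ be the measures of Lemma \ref{lem:cauchy} for $\psi,\varphi_2,\dots,\varphi_m$. Since $\rho_1$ has total mass zero, with $r=1/t$ we have
\[
\psi(tL)=\int\big(P(r\omega_1)-P(r)\big)\dd\rho_1(\omega_1),\qquad\varphi_j(tL)=\int P(r\omega_j)\,\dd\rho_j(\omega_j).
\]
So the supremum is dominated by $\Pi_*(\vec f)$ of type (Q1), with $\Theta=\C_+^m$, $\vartheta=|\rho_1|\otimes\dots\otimes|\rho_m|$ and coefficient $b(1/r)$. Here $K\lesssim_{\gamma,\delta}1$. The Poisson symbols belong to $\mathcal A_{3\pi/4,1/2}$.
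\end{proof}

The proof of Theorem \ref{thm:main} needs one more estimate. It replaces the usual observation that the product of a high and a low frequency has high frequency.

\begin{prop}\label{prop:core}
Let $g$ be $B$-admissible. Let $F_r=(L/r)^{1/8}\widetilde F_r$ take values in the same space as $g$, and let $V_r\in L^2$ be scalar with $|V_r|\leq1$. Suppose that
\begin{gather*}
\|\widetilde F\|_{\LL^2}^2+\|(L/r)^{1/4}\widetilde F_r\|_{\LL^2}^2+\norm{F}_{\LL^4}^4\leq B,\\
\|(L/r)^{1/8}V_r\|_{\LL^2}^2+\|(L/r)^{1/2}V_r\|_{\LL^2}^2\leq B.
\end{gather*}
Then $\int_0^\infty|\esc{F_rV_r,g_r}|\frac{\dd r}r\lesssim B$.
\end{prop}

\begin{proof}
Write $g_r=g_r'+g_r''$ with $g_r'=P(r)g_r$. Then $|g_r'|\leq1$, and $g''_r=(L/r)^{1/8}\widetilde g_r$ with $\widetilde g_r=(L/r)^{7/8}(1+L/r)^{-1}g_r$. The symbols $y^{1/8}(1+y)^{-1}$ and $y^{7/8}(1+y)^{-1}$ are at most $\Phi(y)$. Hence $(L/r)^{1/8}g_r'$ and $\widetilde g_r$ have $\LL^2$ norm at most $B^{1/2}$.

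For the low frequencies, \eqref{eq:leibniz} gives
\begin{align*}
|\esc{F_rV_r,g_r'}|&=|\esc{\widetilde F_r,(L/r)^{1/8}(\overline{V_r}g_r')}|\\
&\leq\|\widetilde F_r\|_2\big(\|(L/r)^{1/8}V_r\|_2+\|(L/r)^{1/8}g_r'\|_2\big),
\end{align*}
and the integral of this is at most $2B$.

For the high frequencies, $|\esc{F_rV_r,g_r''}|\leq\|(L/r)^{1/8}(F_rV_r)\|_2\norm{\widetilde g_r}_2$. It therefore suffices to show that
\begin{equation}\label{eq:FV}
\|(L/r)^{1/8}(F_rV_r)\|_{\LL^2}^2\lesssim B.
\end{equation}
By \eqref{eq:Dt} and $|V_r|\leq1$,
\[
D_t(F_rV_r)\leq2D_t(F_r)+J_t,\qquad J_t=\iint|F_r(x)|^2|V_r(x)-V_r(y)|^2\dd p_t .
\]
Clearly $J_t\leq4\norm{F_r}_2^2$. By the Cauchy--Schwarz inequality, \eqref{eq:Dt} and \eqref{eq:forms}, we also have
\[
J_t\leq\norm{F_r}_4^2\big(8D_t(V_r)\big)^{1/2}\leq(8t)^{1/2}\norm{F_r}_4^2\|L^{1/2}V_r\|_2 .
\]
Insert the first bound for $t>1/r$ and the second for $t\leq1/r$ into \eqref{eq:forms}. This yields
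\[
\|(L/r)^{1/8}(F_rV_r)\|_2^2\lesssim\|(L/r)^{1/4}\widetilde F_r\|_2^2+\norm{F_r}_2^2+\norm{F_r}_4^2\|(L/r)^{1/2}V_r\|_2 .
\]
Since $\norm{F_r}_2^2\leq\|\widetilde F_r\|_2\|(L/r)^{1/4}\widetilde F_r\|_2$, integration in $r$ and the Cauchy--Schwarz inequality prove \eqref{eq:FV}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
We start with three reductions.

First, in case (Q1) we apply \eqref{eq:split} to $Q_r^{\omega_1}$ and substitute $r$ for $rc_l$ in the $l$-th term. This replaces each $\theta$ by $\lesssim\kappa(\omega)$ points, and it increases $\kappa$ by at most a constant factor. So we may assume that $Q^{\omega_1}$ is normalised, provided that we prove the theorem with
\[
K=\int_\Theta\kappa(\omega)^{2m}\dd\vartheta .
\]
Note that $\vartheta(\Theta)\leq K$. We may suppose that $K>0$.

Second, by monotone convergence we may restrict $r_1$ and $r_2$ to a compact interval $I\subset(0,\infty)$, as long as no constant depends on $I$.

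Third, by homogeneity it is enough to show, for every $A>0$, that
\begin{equation}\label{eq:goal}
\mu\{\Pi_*(\vec f)>C_0K\}\lesssim A\quad\text{whenever }\norm{f_j}_{p_j}^{p_j}\leq A\text{ for all }j,
\end{equation}
with $C_0$ depending only on $m$. As $p_j\leq2$, the function $f_j1_{\{|f_j|\leq1\}}$ satisfies the second assumption of Theorem \ref{thm:decomp}. As $p_j\geq1$, the function $f_j1_{\{|f_j|>1\}}$ is a combination, with unimodular coefficients, of four functions satisfying the first. Since $\Pi_*$ is sublinear in each variable, it suffices to prove \eqref{eq:goal} when each $f_j$ satisfies one of these two assumptions.

Apply Theorem \ref{thm:decomp} to each $f_j$. Let $\Omega_h$ be the union of the exceptional sets, so that $\mu(\Omega_h)\leq mA$. For fixed $\theta$ put
\[
F_r=Q_r^{\omega_1}f_1^h(r\omega_1),\qquad
G_r=\begin{cases}P(r)\big(f_1^h(r\omega_1)-f_1^h(r)\big)&\text{in case (Q1)},\\0&\text{in case (Q2)}.\end{cases}
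\]
In case (Q1) this means that $F_r+G_r=P(r\omega_1)f_1^h(r\omega_1)-P(r)f_1^h(r)$. Define
\[
\pi_r^{\omega,h}=(F_r+G_r)\prod_{j=2}^mP(r\omega_j)f_j^h(r\omega_j).
\]
Let $\Pi_*^h$ be defined like $\Pi_*(\vec f)$, with $\pi_r^{\omega,h}$ in place of $\pi_r^\omega(\vec f)$.

\subsection*{Estimates outside the exceptional set}
We measure the first factor of $\pi_r^\omega(\vec f)$ and of $\pi_r^{\omega,h}$ in $L^2$, and the other factors in $L^{q}$ with $q=2(m-1)$. By \eqref{eq:analytic}, the spectral theorem and Theorem \ref{thm:decomp}(a), these norms are bounded uniformly in $r$, $\theta$ and $h$. By Theorem \ref{thm:decomp}(c), for fixed $r$ and $\theta$, the difference of corresponding factors tends to zero in the same norm on $X\setminus\Omega_h$. H\"older's inequality and dominated convergence on $I\times\Theta$ now give
\begin{equation}\label{eq:approx}
\|\Pi_*(\vec f)-\Pi_*^h\|_{L^1(X\setminus\Omega_h)}\leq\int_\Theta\int_I\|\pi_r^\omega(\vec f)-\pi_r^{\omega,h}\|_{L^1(X\setminus\Omega_h)}\frac{\dd r}r\dd\vartheta\longrightarrow0
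\end{equation}
as $h\to0$.

\subsection*{Estimates for the remainder}
Fix $\theta$ and write $\kappa=\kappa(\omega(\theta))$. By Proposition \ref{prop:P}, $P(r\omega_j)f_j^h(r\omega_j)=v_{j,r}+e_{j,r}$. With $V_r=\prod_{j\geq2}v_{j,r}$, we split
\[
\pi_r^{\omega,h}=F_rV_r+W_r .
\]
We have $|G_r|\leq2$, and $\norm{G}_{\LL^1}\lesssim\kappa A$ by \eqref{eq:close}. Together with Proposition \ref{prop:Q}, this shows that $\norm{F+G}_{\LL^k}\lesssim(\kappa A)^{1/k}$ for $2\leq k\leq m$.

The remainder $W_r$ consists of $G_rV_r$ and of products of $F_r+G_r$ with $k-1\geq1$ factors $e_{j,r}$ and $m-k$ factors $v_{j,r}$. The $v_{j,r}$ are bounded by $1$, so H\"older's inequality in $\LL^k$ and Proposition \ref{prop:P} yield
\begin{equation}\label{eq:W}
\norm{W}_{\LL^1}\lesssim\kappa^{2m}A.
\end{equation}

\subsection*{Estimates for the main term}
Let $E\subset X$ have finite measure, and put $A'=\max(A,\mu(E))$. We claim that, for each $\theta$,
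\begin{equation}\label{eq:mainterm}
\int_E\sup_{R\in I}\Big|\int_{\min I}^Rb(r,\theta)F_rV_r\frac{\dd r}r\Big|\,\dd\mu\lesssim\kappa A'.
\end{equation}
It is enough to take the supremum over finitely many points $R_k$. Partition $E$ into sets $E_k$ on which it is attained at $R_k$. Choose $g$ with $|g|\leq1$ so that on $E_k$ its scalar product with the inner integral up to $R_k$ is the modulus of that integral. The left-hand side of \eqref{eq:mainterm} then equals
\[
\int_Ib(r,\theta)\esc{F_rV_r,g_r}\frac{\dd r}r,\qquad\text{where }g_r=\sum_{k:\,r\leq R_k}g1_{E_k}.
\]
By Lemma \ref{lem:step}, $g_r$ is $32\mu(E)$-admissible. The hypotheses of Proposition \ref{prop:core} hold with $B=C\kappa A'$: for $F$ by Proposition \ref{prop:Q} and Theorem \ref{thm:decomp}(b), and for $V$ by Proposition \ref{prop:P} and \eqref{eq:leibniz}. This proves \eqref{eq:mainterm}.

Integrating \eqref{eq:W} and \eqref{eq:mainterm} over $\Theta$, we obtain
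\[
\int_E\Pi_*^h\,\dd\mu\leq C_1K\max(A,\mu(E)),
\]
where $C_1$ depends only on $m$. If $E\subset\{\Pi_*^h>2C_1K\}$, this forces $\mu(E)\leq A$. Hence, by Chebyshev's inequality and \eqref{eq:approx},
\[
\mu\{\Pi_*(\vec f)>3C_1K\}\leq\mu(\Omega_h)+\mu\{\Pi_*^h>2C_1K\}+o(1)\leq(m+1)A+o(1)
\]
as $h\to0$. This gives \eqref{eq:goal}, and Theorem \ref{thm:main} is proved.\qed

\section{Application to multilinear Riesz transforms}\label{riesz}

In the last two sections we are in the Euclidean case, with $d=mn$. For $\xi=(\xi_1,\dots,\xi_m)\in\R^d$, the $m$-linear operator with symbol $\sigma(\xi)$ is
\[
\vec f\mapsto(2\pi)^{-d}\int_{\R^d}\sigma(\xi)\prod_{j=1}^m\widehat{f_j}(\xi_j)e^{\ii x\cdot\xi_j}\,\dd\xi .
\]

\begin{defn}
For $t>0$ and $f_j\in L^{p_j}(\R^n)$ let
\[
\RR_t(\vec f)(x)=c_d\int_{\R^d}\frac{y}{(t^2+|y|^2)^{(d+1)/2}}\prod_{j=1}^mf_j(x-y_j)\,\dd y\in\C^d,
\]
and let $\RR_*(\vec f)=\sup_{t>0}|\RR_t(\vec f)|$.
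\end{defn}

The integral converges absolutely, since the kernel is bounded by a multiple of $\prod_j(1+|y_j|)^{-n}$. This kernel is the conjugate Poisson kernel of $\R^d$, so $\RR_t$ has symbol $-\ii\xi|\xi|^{-1}e^{-t|\xi|}$. For Schwartz functions, $\RR_t(\vec f)$ converges everywhere to \eqref{intro:riesz} as $t\to0$.

To apply Theorem \ref{thm:main}, we write a resolvent of $\lambda_1+\dots+\lambda_m$ in terms of resolvents of the single $\lambda_j$. Let $H=\{\theta\in\R^m:\sum_j\theta_j=0\}$, with the measure $\dd\theta=(2\pi)^{1-m}\dd\theta_2\cdots\dd\theta_m$.

\begin{lem}\label{lem:sum}
Let $|\eta|=1$ and $\re\eta\geq c>0$, and put $\eta_j=\eta/m+\ii\theta_j$ for $\theta\in H$. For $a>0$ and $\lambda_j\geq0$,
\begin{equation}\label{eq:sum}
\frac{a\eta}{a\eta+\lambda_1+\dots+\lambda_m}=\eta\int_H\prod_{j=1}^m\frac{a\eta_j}{a\eta_j+\lambda_j}\;\frac{\dd\theta}{\eta_1\cdots\eta_m}.
\end{equation}
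Moreover, for every $M\geq0$,
\begin{equation}\label{eq:weight}
\int_H\frac{\log^M(e+|\theta|)}{|\eta_1|^{1/2}|\eta_2|\cdots|\eta_m|}\,\dd\theta\lesssim_{c,M}1.
\end{equation}
\end{lem}

\begin{proof}
Let $w_j=\eta/m+\lambda_j/a$. The Fourier transform of $e^{-w_js}1_{s>0}$ is $(w_j+\ii\theta_j)^{-1}$. Computing the integral of the product of these $m$ functions on the Fourier side gives $\int_H\prod_j(w_j+\ii\theta_j)^{-1}\dd\theta=(\sum_jw_j)^{-1}$, which is \eqref{eq:sum}.

Next, $|\eta_j|$ is comparable to $1+|\theta_j|$, with constants depending on $c$ and $m$. On the part of $H$ where $|\theta_k|$ is the largest of the $|\theta_j|$, the integrand in \eqref{eq:weight} is therefore
\[
\lesssim_{c,M}(1+|\theta_k|)^{-1/4}\prod_{j\neq k}(1+|\theta_j|)^{-1}\leq\prod_{j\neq k}(1+|\theta_j|)^{-1-1/(4m)}.
\]
Use the $\theta_j$ with $j\neq k$ as coordinates on that part.
\end{proof}

\begin{thm}\label{thm:riesz}
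There is a constant $C_m$ such that for every $n\geq1$, all exponents as in \eqref{eq:exponents} and all $f_j\in L^{p_j}(\R^n)$,
\[
\|\RR_*(\vec f)\|_{L^{p,\infty}(\R^n)}\leq C_m\prod_{j=1}^m\norm{f_j}_{L^{p_j}(\R^n)}.
\]
Consequently $\RR(\vec f)=\lim_{t\to0}\RR_t(\vec f)$ exists almost everywhere and obeys the same bound. In particular \eqref{intro:main} holds.
\end{thm}

\begin{proof}
For fixed $t$ and $x$, the value $\RR_t(\vec f)(x)$ depends continuously on $f_j\in L^{p_j}$. So by Fatou's lemma we may assume that the $f_j$ are Schwartz functions. Then $\RR_{t'}(\vec f)\to0$ pointwise as $t'\to\infty$. The vector $\RR_t$ consists of $m$ blocks of length $n$. By symmetry it suffices to bound the supremum over $0<t<t'$ of the first block of $\RR_t-\RR_{t'}$. The symbol of this block is
\[
-\ii\xi_1\int_t^{t'}u\,e^{-u|\xi|}\frac{\dd u}u .
\]

Let $\rho$ be the measure \eqref{eq:rho} for $e^{-\sqrt\lambda}\in\mathcal A_{3\pi/4,1/2}$. It is supported in $|\arg w|\leq3\pi/8$. On the two rays, $|\varphi_0(-w)|\lesssim\min(|w|^{1/2},|w|^{-1})$, so that
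\begin{equation}\label{eq:moment}
\int|w|^{1/2}\dd|\rho|(w)\lesssim1.
\end{equation}
With $a=|w|/u^2$ and $\eta=w/|w|$ we have
\[
e^{-u|\xi|}=\int\frac{a\eta}{a\eta+|\xi|^2}\,\dd\rho(w).
\]
Apply \eqref{eq:sum} with $\lambda_j=|\xi_j|^2$, and set $r=a|\eta_1|$ and $\omega_j=\eta_j/|\eta_1|$. Then $a\eta_j=r\omega_j$, $|\omega_1|=1$, and
\[
u\cdot\ii\xi_1\cdot\frac{a}{a\eta_1+|\xi_1|^2}=\frac{|w|^{1/2}}{|\eta_1|^{1/2}}\cdot\frac{r^{1/2}\,\ii\xi_1}{r\omega_1+|\xi_1|^2}.
\]
The last fraction is the symbol of $Q_r^{\omega_1}$ of type (Q2).

For $u\in[t,t']$ all the integrals converge absolutely, because $|z/(z+\lambda)|\leq1$ for $z\in\C_+$ and $\lambda\geq0$, and $\int_H|\eta_1\cdots\eta_m|^{-1}\dd\theta\lesssim1$. Changing variables from $u$ to $r$, we find that the first block equals
\[
-\frac12\int\!\!\int_H\frac{\eta\,|w|^{1/2}}{|\eta_1|^{1/2}\eta_2\cdots\eta_m}\bigg(\int_{|w||\eta_1|/t'^2}^{|w||\eta_1|/t^2}\pi_r^\omega(\vec f)\frac{\dd r}r\bigg)\dd\theta\,\dd\rho(w).
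\]
Its supremum over $t$ and $t'$ is thus dominated by $\Pi_*(\vec f)$ with $b=1$, $\Theta=\C_+\times H$ and
\[
\dd\vartheta=\frac{|w|^{1/2}}{|\eta_1|^{1/2}|\eta_2|\cdots|\eta_m|}\,\dd\theta\,\dd|\rho|(w).
\]
We have $\kappa(\omega)\lesssim\log(e+|\theta|)$, so $K\lesssim1$ by \eqref{eq:weight} and \eqref{eq:moment}. The maximal estimate now follows from Theorem \ref{thm:main}. Almost everywhere convergence follows from it in the usual way, since convergence holds for Schwartz functions.
\end{proof}

\begin{rem}
By multilinear Marcinkiewicz interpolation, in the form given in \cite{GLLZ}, the weak type bounds of Theorems \ref{thm:para} and \ref{thm:riesz} imply strong type bounds when all $p_j$ lie in $(1,2)$. The constants are again independent of $X$, $L$ and $n$.
\end{rem}

\section{Application to Coifman--Meyer multipliers}\label{multipliers}

\begin{thm}\label{thm:CM}
Let $\frac\pi2<\gamma<\pi$, and let $\sigma$ be holomorphic in $\Sigma_\gamma$ with $|\sigma|\leq1$. The $m$-linear operator $T_\sigma$ with symbol $\sigma(|\xi_1|^2+\dots+|\xi_m|^2)$ satisfies
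\[
\|T_\sigma(\vec f)\|_{L^{p,\infty}(\R^n)}\leq C_{m,\gamma}\prod_{j=1}^m\norm{f_j}_{L^{p_j}(\R^n)}
\]
for all $n$, all exponents as in \eqref{eq:exponents} and all Schwartz functions $f_j$.
\end{thm}

\begin{proof}
Let $q(y)=y(1+y)^{-2}$ and $\psi_r(y)=\sigma(ry)q(y)$. Then $\sigma(s)=\int_0^\infty\psi_r(s/r)\frac{\dd r}r$ for $s>0$, and the truncations of this integral are bounded by $1$. So $T_\sigma(\vec f)$ is the pointwise limit of the corresponding truncated operators.

Let $\rho$ be the measure \eqref{eq:rho} for $q$. The measure for $\psi_r$ is then $\sigma(-rw)\dd\rho(w)$. Put $\eta=w/|w|$, $\omega_j=|w|\eta_j$ and $\lambda_j=|\xi_j|^2$. By \eqref{eq:sum} with $a=r|w|$,
\[
\psi_r(|\xi|^2/r)=\int\!\!\int_H\prod_{j=1}^m\frac{r\omega_j}{r\omega_j+\lambda_j}\;\frac{\sigma(-rw)\,\eta}{\eta_1\cdots\eta_m}\,\dd\theta\,\dd\rho(w).
\]
At $\xi=0$ the left-hand side vanishes and the product equals $1$. So we may subtract from the product the quantity $\prod_jr/(r+\lambda_j)$, which does not depend on $w$ or $\theta$. The operator corresponding to the difference is
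\[
\sum_{k=1}^m\big(P(r\omega_k)-P(r)\big)f_k\prod_{j<k}P(r)f_j\prod_{j>k}P(r\omega_j)f_j .
\]
After reordering the functions, each term has the form $\pi_r^\omega(\vec f)$ of type (Q1). Hence $|T_\sigma(\vec f)|$ is dominated by a sum of $m$ maximal resolvent paraproducts, with $b=\sigma(-rw)$ and $\dd\vartheta=|\eta_1\cdots\eta_m|^{-1}\dd\theta\,\dd|\rho|$. For each of them $\kappa(\omega)\lesssim_\gamma\kappa(w)+\log(e+|\theta|)$. Thus $K\lesssim_\gamma1$ by Lemma \ref{lem:cauchy} and \eqref{eq:weight}, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{cor}
Let $\tau\in\R$ and $0<\alpha<2$. The $m$-linear operators on $\R^n$ with symbols
\[
|\xi|^{\ii\tau}\qquad\text{and}\qquad\frac{|\xi_1|^\alpha}{|\xi_1|^\alpha+\dots+|\xi_m|^\alpha}
\]
map $L^1\times\dots\times L^1$ into $L^{1/m,\infty}$ with bounds independent of $n$.
\end{cor}

\begin{proof}
For the first symbol apply Theorem \ref{thm:CM} to a multiple of $\lambda^{\ii\tau/2}$. The second is the symbol of \eqref{intro:para} with $b=1$, $\psi(\lambda)=s\lambda^se^{-\lambda^s}$ and $\varphi_j(\lambda)=e^{-\lambda^s}$, where $s=\alpha/2<1$. These functions belong to $\mathcal A_{\gamma,s}$ whenever $\frac\pi2<\gamma<\min(\pi,\frac\pi{2s})$, so Theorem \ref{thm:para} applies.
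\end{proof}

\begin{rem}
We have not treated exponents $p_j>2$, nor the maximal operator defined by the sharp truncations $|y|>\varepsilon$. The condition $\gamma>\pi/2$ excludes the heat paraproduct, with $\psi(\lambda)=\lambda e^{-\lambda}$, and the compactly supported symbols used in \cite{RS}. For Riesz transforms of second order, the factor $|\eta_1|^{-1/2}$ in \eqref{eq:weight} is absent and the integral diverges. A similar borderline occurs for the heat maximal operator, for which the bound $O(\log n)$ is proved in \cite{SS}. Our argument does not decide these cases.
\end{rem}

\end{document}
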